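\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thm: main}}
\newtheorem*{thmB}{Theorem \ref{thm: moduli}}
\newtheorem*{thmC}{Theorem \ref{thm: embedding}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Db}{\mathrm{D^b}}
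\newcommand{\Knum}{\mathrm{K_{num}}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}

\title{Beauville--Bogomolov decompositions along the stability manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huybrechts and Nieper-Wisskirchen asked whether derived equivalent varieties with vanishing first Chern class have Beauville--Bogomolov decompositions of the same type. We treat the equivalences that identify large volume components of the two stability manifolds, with no assumption on the fundamental groups. We prove that they preserve the dimension of the abelian factor, and hence the finiteness of the fundamental group. They preserve the whole type in dimension at most four, and in all dimensions under a numerical condition on the images of points. We also confirm, for fine moduli spaces of stable sheaves, Schnell's expectation that a Calabi--Yau threefold with infinite fundamental group has no simply connected Fourier--Mukai partner. The question for arbitrary equivalences is not settled here.
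\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety with $c_1(X)=0$ in $H^2(X,\Q)$. By the theorem of Beauville and Bogomolov \cite{Bea83}, there is a finite \'etale Galois cover
\begin{equation}\label{eq: BB}
\tX=A\times\prod_i V_i\times\prod_j Z_j\longrightarrow X,
\end{equation}
where $A$ is an abelian variety, the $V_i$ are simply connected Calabi--Yau manifolds of dimension at least $3$ with holonomy $\mathrm{SU}(\dim V_i)$, and the $Z_j$ are irreducible symplectic. We call $\tX$ a \emph{split cover}. The \emph{type} of $X$ consists of the number $a(X)\coloneqq\dim A$ and the two multisets $\{\dim V_i\}$ and $\{\dim Z_j\}$. It does not depend on the split cover, and it records the restricted holonomy of a Ricci-flat K\"ahler metric.

\begin{question}[{\cite[Question 0.2]{HNW11}}]\label{q: HNW}
Suppose $c_1(X)=0$ and $\Db(X)\cong\Db(Y)$. Do $X$ and $Y$ have the same type?
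\end{question}

The type is defined on a cover, and the derived category does not determine the fundamental group \cite{Sch12}. So an equivalence gives no evident way to compare the covers of $X$ with those of $Y$. In this article we make such a comparison using Bridgeland stability conditions. This gives a positive answer for a natural class of equivalences, but not a complete answer to Question~\ref{q: HNW}.

\subsection{Large volume limits and holonomy}

Mirror symmetry predicts a derived equivalence whenever $X$ and $Y$ are two large volume limits of a single stringy K\"ahler moduli space. The mathematical counterpart is that one connected component of the stability manifold contains a large volume limit for each variety. We call a component of the stability manifold of $X$ a \emph{large volume component} if it contains a geometric stability condition, and if tensoring with a very ample line bundle preserves it and moves some of its slicings arbitrarily little (Definition~\ref{def: large volume}).

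An object $E\in\Db(X)$ is called \emph{non-degenerate} if the first non-zero component of $\ch(E)$ has non-zero degree for some polarisation. Every non-zero sheaf has this property.

\begin{thmA}
Let $X$ and $Y$ be varieties with $c_1=0$. Let $\Phi\colon\Db(X)\to\Db(Y)$ be an equivalence which maps a large volume component of $X$ onto a large volume component of $Y$.
\begin{enumerate}
\item We have $a(X)=a(Y)$. In particular, $\pi_1(X)$ is finite if and only if $\pi_1(Y)$ is finite, and $X$ has an \'etale cover by an abelian variety if and only if $Y$ does.
\item If $\dim X\leq4$, or if $\Phi(\OO_x)$ and $\Phi^{-1}(\OO_y)$ are non-degenerate, then $X$ and $Y$ have the same type.
\end{enumerate}
\end{thmA}

\subsection{Moduli spaces of sheaves}

The first unknown case of Question~\ref{q: HNW} concerns threefolds with $\omega_X\cong\OO_X$ and $h^1(\OO_X)=0$. Some of these are free quotients of an abelian threefold, or of the product of a K3 surface and an elliptic curve \cite{OS01}. Schnell \cite[Section~3]{Sch12} expects that such a quotient is never derived equivalent to a simply connected threefold. We prove this for the classical source of Fourier--Mukai partners, with no hypothesis on stability manifolds.

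By a \emph{moduli partner} of $X$ we mean a variety $Y$ which is a fine moduli space of all Gieseker-stable sheaves on $X$ with a given Chern character in $H^*(X,\Q)$, and whose universal sheaf induces an equivalence.

\begin{thmB}
Let $X$ be a threefold with trivial canonical bundle and infinite fundamental group. Then every moduli partner of $X$ has infinite fundamental group.
\end{thmB}

\subsection{Polyvector fields on covers}

Both results come from one statement. Let $\pi\colon\tX\to X$ be a finite \'etale Galois cover. We say that $\Phi$ is \emph{compatible with $\pi$} if $\Phi(\pi_*\OO_{\tX}\otimes\Phi^{-1}(\OO_y))$ is a direct sum of skyscraper sheaves for all $y\in Y$. Write $S(X)\coloneqq H^0(X,\ext^*T_X)$ for the algebra of polyvector fields.

\begin{thmC}
Let $X$ and $Y$ be varieties with $c_1=0$, and let $\tY$ be a split cover of $Y$. Suppose that $\Phi\colon\Db(X)\to\Db(Y)$ is compatible with a cover $\pi\colon\tX\to X$ for which $\omega_{\tX}$ is trivial.
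\begin{enumerate}
\item We have $h^0(\tX,T_{\tX})\leq a(Y)$.
\item If $\Phi^{-1}(\OO_y)$ is non-degenerate, there is an injective homomorphism of graded algebras $S(\tX)\to S(\tY)$.
\end{enumerate}
\end{thmC}

We do not lift $\Phi$ to an equivalence between $\tX$ and $\tY$. Instead, we build a cover of $Y$ from the centres of the algebras $\End(\pi^*\Phi^{-1}(\OO_y))$, and show that Hochschild classes of $\tX$ define polyvector fields on it.

\subsection{Related works}

The earlier results on Question~\ref{q: HNW} that we know of use holomorphic forms on $X$ itself, or on its canonical cover, to which equivalences lift \cite{BM17}.
\begin{itemize}
\item Partners of abelian varieties are abelian, and partners of irreducible symplectic varieties are irreducible symplectic \cite{HNW11}.
\item The irregularity is a derived invariant \cite{PS11}.
\item Holomorphic $2$-forms and symplectic varieties are studied in \cite{Lei26,Abu26}.
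\end{itemize}
None of these distinguishes the three types of Calabi--Yau threefold with $h^1(\OO_X)=0$.

Stability conditions on finite covers were studied in \cite{Pol07,MMS09}. Dell \cite[Lemma~3.8]{Del25} showed that a finite group acting trivially on the numerical Grothendieck group fixes a union of components of the stability manifold. This is Proposition~\ref{prop: open and closed} for abelian covers. Non-abelian groups are treated in \cite{DHL24}. We give a direct proof, because we need the quantitative form in Lemma~\ref{lem: almost invariant}. The idea of embedding an algebra of Hochschild classes into the Ext algebra of an object, by testing its top class, comes from Abuaf's work on homological units \cite{Abu17}.

\subsection{Notation}

Varieties are smooth, connected and projective over $\C$, of dimension $n\geq1$. A \emph{cover} is a connected finite \'etale Galois cover. Functors are derived, and equivalences are exact and $\C$-linear. We use \cite{Huy06} for standard facts on Fourier--Mukai kernels.

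\begin{center}
\begin{tabular}{rl}
$\pi\colon\tX\to X$ & a cover, with group $G$ of order $g$\\
$R$ & the sheaf of algebras $\pi_*\OO_{\tX}$\\
$\Phi$ & an equivalence $\Db(X)\to\Db(Y)$\\
$P_y$ & the object $\Phi^{-1}(\OO_y)$, for $y\in Y$\\
$\Psi$ & the endofunctor $\Phi(R\otimes\Phi^{-1}(-))$ of $\Db(Y)$\\
$S(X)$ & the graded algebra $H^0(X,\ext^*T_X)$\\
$\HH^*(X)$ & the Hochschild cohomology $\Ext^*_{X\times X}(\OO_\Delta,\OO_\Delta)$
\end{tabular}
\end{center}

\section{Stability conditions and \'etale covers}\label{sec: stability}

The aim of this section is to show that, on a large volume component, tensoring with $R$ preserves semistability for every cover.

\subsection{Review: Stability conditions}

We follow \cite{Bri07}. Fix a lattice $\Lambda$ which is a quotient of $\Knum(X)$. Let $\Stab_\Lambda(X)$ be the manifold of stability conditions $\sigma=(\PP,Z)$ with the support property with respect to $\Lambda$. Each $\PP(\phi)$ is an abelian category of finite length, and its simple objects are the stable objects of phase $\phi$. We write $\phi^+_\sigma(E)$ and $\phi^-_\sigma(E)$ for the largest and smallest phases of the Harder--Narasimhan (HN) factors of $E$, and set
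\[
d(\sigma,\tau)\coloneqq\sup_{E\neq0}\max\left\{|\phi^+_\sigma(E)-\phi^+_\tau(E)|,\ |\phi^-_\sigma(E)-\phi^-_\tau(E)|\right\}.
\]
The sets $\{\tau: d(\sigma,\tau)<\varepsilon\}$ are open. We call $\sigma$ \emph{geometric} if the sheaves $\OO_x$ are all stable of one phase. For a line bundle $H$, let $\sigma\otimes H$ be the image of $\sigma$ under $-\otimes H$.

\subsection{Invariant stability conditions}

Fix a cover $\pi\colon\tX\to X$. The bundle $\OO_X$ is a direct summand of $R$, and the trace form gives $R^\vee\cong R$. Since $\pi^*R$ is trivial, we have
\begin{equation}\label{eq: R}
R\otimes R\cong R^{\oplus g}\ \text{ as left $R$-modules},\qquad [R\otimes E]=g[E]\ \text{ in }\Knum(X).
\end{equation}

\begin{definition}
A stability condition $(\PP,Z)$ on $X$ is \emph{$\pi$-invariant} if $R\otimes\PP(\phi)\subset\PP(\phi)$ for all $\phi\in\R$.
\end{definition}

\begin{lemma}\label{lem: almost invariant}
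Suppose that $R\otimes\PP(\phi)\subset\PP(\phi-1,\phi+1)$ for all $\phi\in\R$. Then $(\PP,Z)$ is $\pi$-invariant.
\end{lemma}

\begin{proof}
We first note the following.
\begin{equation}\tag{$*$}
\text{If $0\neq A\in\PP(\psi)$ and $\phi^+(R\otimes A)\leq\psi$, then $R\otimes A\in\PP(\psi)$.}
\end{equation}
Indeed, the HN factors of $R\otimes A$ have phases in $(\psi-1,\psi]$. By \eqref{eq: R}, the sum of their central charges is $gZ(A)$, which has phase $\psi$. So all of them have phase $\psi$.

Now let $0\neq E\in\PP(\phi)$, and suppose that $\psi\coloneqq\phi^+(R\otimes E)>\phi$. Consider the triangle $A\to R\otimes E\to B$ in which $A\in\PP(\psi)$ is the first HN factor. Tensoring with $R$ gives a triangle
\[
R\otimes B[-1]\longrightarrow R\otimes A\longrightarrow(R\otimes E)^{\oplus g}.
\]
The HN factors of $B$ have phases less than $\psi$. By hypothesis, so do those of $R\otimes B[-1]$. Hence $\phi^+(R\otimes A)\leq\psi$, and $R\otimes A\in\PP(\psi)$ by $(*)$. It follows that
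\[
\Hom(A,R\otimes E)=\Hom(R\otimes A,E)=0,
\]
which is absurd. Thus $\phi^+(R\otimes E)\leq\phi$, and $(*)$ applies to $E$.
\end{proof}

\begin{proposition}[\textit{cf.} {\cite[Lemma 3.8]{Del25}, \cite{DHL24}}]\label{prop: open and closed}
The $\pi$-invariant stability conditions form an open and closed subset of $\Stab_\Lambda(X)$.
\end{proposition}

\begin{proof}
Let $\sigma$ be $\pi$-invariant, and suppose that $d(\sigma,\tau)<\frac12$. Then
\[
R\otimes\PP_\tau(\phi)\subset R\otimes\PP_\sigma(\phi-\tfrac12,\phi+\tfrac12)\subset\PP_\sigma(\phi-\tfrac12,\phi+\tfrac12)\subset\PP_\tau(\phi-1,\phi+1).
\]
So $\tau$ is $\pi$-invariant by Lemma~\ref{lem: almost invariant}. As the radius $\frac12$ does not depend on $\sigma$, this proves both assertions.
\end{proof}

We also need a version of Clifford's theorem on restrictions of irreducible representations.

\begin{lemma}\label{lem: semisimple}
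Let $\cA\subset\Db(X)$ be a full subcategory which is abelian of finite length, and whose short exact sequences are the exact triangles with terms in $\cA$. Suppose that $R\otimes\cA\subset\cA$. If $E\in\cA$ is simple, then $R\otimes E$ is a semisimple object of $\cA$, and $\End(\pi^*E)$ is a semisimple algebra.
\end{lemma}

\begin{proof}
The functor $R\otimes-$ is exact on $\cA$, so the $R$-modules in $\cA$ form an abelian category of finite length. The group $G$ acts semilinearly on the free module $R\otimes E$, and therefore preserves its socle $M\neq0$. By Galois descent $M\cong R\otimes M^G$. Thus $M^G$ is a non-zero subobject of $(R\otimes E)^G=E$, so $M^G=E$ and $M=R\otimes E$. Hence $R\otimes E$ is a semisimple $R$-module. By adjunction, its endomorphism algebra is $\End(\pi^*E)$, which is therefore semisimple.

Now let $A\subset B\coloneqq R\otimes E$ be a subobject in $\cA$. By \eqref{eq: R}, the free module $R\otimes B$ is semisimple. So $R\otimes A\to R\otimes B$ splits. Since the identity functor is a direct summand of $R\otimes-$, the inclusion $A\to B$ splits too.
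\end{proof}

\subsection{Large volume components}

\begin{definition}\label{def: large volume}
A connected component $\Sigma$ of some $\Stab_\Lambda(X)$ is a \emph{large volume component} of $X$ if there is a very ample line bundle $H$ such that
\begin{enumerate}
\item $\Sigma$ contains a geometric stability condition;
\item $\Sigma\otimes H=\Sigma$;
\item $\inf_{\sigma\in\Sigma}d(\sigma,\sigma\otimes H)=0$.
\end{enumerate}
\end{definition}

For example, on an elliptic curve, slope stability with $Z=-\deg+it\operatorname{rk}$ satisfies $d(\sigma,\sigma\otimes H)\to0$ as $t\to\infty$. In general, the definition is modelled on the component containing the two-parameter family of stability conditions constructed in \cite{Li26} and \cite[Theorem~10.3]{LLL+26}. Condition (2) corresponds to translating the $B$-field, and condition (3) to letting the volume tend to infinity. Our proofs use only the three conditions above.

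\begin{proposition}\label{prop: large volume invariant}
Every stability condition in a large volume component of $X$ is $\pi$-invariant for every cover $\pi$ of $X$.
\end{proposition}

\begin{proof}
Resolve $R$ by direct sums of powers of $H$, and let $C=(C^{-n}\to\dots\to C^0)$ be the naive truncation. Its cohomology sheaves are $R$ in degree $0$ and a sheaf $M$ in degree $-n$. Since $\Ext^{n+1}(R,M)=0$, the bundle $R$ is a direct summand of $C$. As $R\cong R^\vee$, it is also a direct summand of $C^\vee$. Choose $N\geq1$ such that only powers $H^k$ with $|k|\leq N$ occur in $C$.

Pick $\sigma=(\PP,Z)$ in the component with $\delta\coloneqq d(\sigma,\sigma\otimes H)<1/N$. For $0\neq E\in\PP(\phi)$ and $|k|\leq N$, we have $E\otimes H^k\in\PP[\phi-N\delta,\phi+N\delta]$. The complex $C$ lies in non-positive degrees and $C^\vee$ in non-negative degrees. Hence
\[
\phi^-(R\otimes E)\geq\phi^-(C\otimes E)\geq\phi-N\delta,\qquad \phi^+(R\otimes E)\leq\phi^+(C^\vee\otimes E)\leq\phi+N\delta.
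\]
By Lemma~\ref{lem: almost invariant}, $\sigma$ is $\pi$-invariant. Now apply Proposition~\ref{prop: open and closed}.
\end{proof}

\section{Equivalences compatible with a cover}\label{sec: compatible}

We now transport $R\otimes-$ along an equivalence $\Phi\colon\Db(X)\to\Db(Y)$. We show that in the two situations of the introduction, the resulting functor $\Psi$ sends points to sums of points.

\subsection{Two sources of compatibility}

\begin{definition}
The equivalence $\Phi$ is \emph{compatible with $\pi$} if, for all $y\in Y$, the object $\Psi(\OO_y)$ is a direct sum of skyscraper sheaves $\OO_z$. Equivalently, $R\otimes P_y$ is a direct sum of objects $P_z$.
\end{definition}

\begin{proposition}\label{prop: compatible}
Suppose that $\Phi$ maps a large volume component of $X$ onto a large volume component $\Sigma$ of $Y$. Then $\Phi$ is compatible with every cover of $X$.
\end{proposition}

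\begin{proof}
Let $H$ be the line bundle on $Y$ from Definition~\ref{def: large volume}. Let $\sigma\in\Sigma$ be geometric, with points of phase $\phi$. Then $\tau\coloneqq\sigma\otimes H^{-1}$ lies in $\Sigma$, and the sheaves $\OO_y$ are also $\tau$-stable of phase $\phi$. By Proposition~\ref{prop: large volume invariant}, both $\Phi^{-1}(\sigma)$ and $\Phi^{-1}(\tau)$ are $\pi$-invariant. By Lemma~\ref{lem: semisimple}, $\Psi(\OO_y)$ is a direct sum of stable objects of phase $\phi$, for each of $\sigma$ and $\tau$.

Let $E$ be an indecomposable summand of $\Psi(\OO_y)$. By the Krull--Schmidt property, $E$ is stable of phase $\phi$ for both $\sigma$ and $\tau$. In other words, $E$ and $E\otimes H$ are $\sigma$-stable of the same phase. So for every $s\in H^0(Y,H)$, the map $s\colon E\to E\otimes H$ is zero or invertible.

Fix $z\in\Supp E$. If $s(z)=0$, this map is not invertible, since it vanishes on the derived fibre at $z$. It is therefore zero, and this forces $s$ to vanish on $\Supp E$. Since $H$ is very ample, $\Supp E=\{z\}$. A stable object has only scalar endomorphisms and no negative self-extensions, so $E\cong\OO_z[k]$ by \cite[Lemma~4.5]{Huy06}. Comparing phases gives $k=0$.
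\end{proof}

\begin{lemma}\label{lem: moduli compatible}
Let $Y$ be a moduli partner of $X$, and let $\Phi^{-1}$ be given by the universal sheaf. Then $\Phi$ is compatible with every cover of $X$ whose group is abelian.
\end{lemma}

\begin{proof}
Here $R$ is a direct sum of torsion line bundles $L$. Each $L\otimes P_y$ is stable and has the same rational Chern character as $P_y$. So it is isomorphic to some $P_z$.
\end{proof}

Compatibility is a property of $\Phi$, and not only of the pair $(X,Y)$.

\begin{example}\label{eg: twist}
Let $X$ be a threefold with $\omega_X\cong\OO_X$ and $h^1(\OO_X)=0$, carrying a non-trivial torsion line bundle $L$. Up to a shift, the spherical twist by $\OO_X$ sends $\OO_x$ to the ideal sheaf $I_x$. The sheaf $L\otimes I_x$ is not the ideal sheaf of a point. So the inverse of this twist is not compatible with the cyclic cover defined by $L$.
\end{example}

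\subsection{Canonical covers and non-degeneracy}

\begin{definition}
An object $E\in\Db(X)$ is \emph{non-degenerate} if $\ch(E)\neq0$ in $H^*(X,\Q)$, and its first non-zero component $\ch_k(E)$ satisfies $H^{n-k}\cdot\ch_k(E)\neq0$ for some ample $H$.
\end{definition}

The class $\ch(P_y)$ is non-zero and does not depend on $y$.

\begin{lemma}\label{lem: low dimension}
If $n\leq4$, then $P_y$ is non-degenerate for every equivalence $\Phi$.
\end{lemma}

\begin{proof}
Let $c=\ch_k(P_y)$ be the first non-zero component, and suppose that $H^{n-k}\cdot c=0$ for all ample $H$. By polarisation, $c$ is orthogonal to every product of $n-k$ divisors. This is impossible for $k=0$ and $k=n$. For $k=1$ it contradicts the Hodge index theorem. For $k=n-1$ it contradicts the equality of numerical and homological equivalence for curves.

There remains the case $n=4$, $k=2$. The curve class $H\cdot c$ is numerically trivial, hence zero. So $c$ is a non-zero primitive $(2,2)$-class, and $c^2>0$ by the Hodge--Riemann relations. But Riemann--Roch gives $c^2=\chi(P_y,P_y)=0$.
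\end{proof}

Suppose $c_1(X)=0$, so that $\omega_X$ and $\omega_Y$ are torsion of the same order. Let $p\colon X_1\to X$ and $q\colon Y_1\to Y$ be the canonical covers. By \cite[Theorem~4.5]{BM17}, there is an equivalence $\Phi_1\colon\Db(X_1)\to\Db(Y_1)$ with $q_*\Phi_1\cong\Phi p_*$ and $\Phi_1p^*\cong q^*\Phi$. A cover $\pi$ for which $\omega_{\tX}$ is trivial factors as $\pi=p\circ\pi'$.

\begin{lemma}\label{lem: canonical cover}
If $\Phi$ is compatible with $\pi$, then $\Phi_1$ is compatible with $\pi'$. If $P_y$ is non-degenerate, then so is $P'_z\coloneqq\Phi_1^{-1}(\OO_z)$.
\end{lemma}

\begin{proof}
We have $p^*P_y\cong\bigoplus_{q(z)=y}P'_z$, and all summands have the same Chern character. This proves the second claim. Put $R'=\pi'_*\OO_{\tX}$. Then $p_*(R'\otimes P'_z)$ is a summand of $p_*(R'\otimes p^*P_y)\cong R\otimes P_y$. Hence $q_*\Phi_1(R'\otimes P'_z)$ is a direct sum of skyscraper sheaves. Since $q$ is finite \'etale, so is $\Phi_1(R'\otimes P'_z)$.
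\end{proof}

\section{Hochschild classes and polyvector fields}\label{sec: Hochschild}

In this section we prove Theorem~\ref{thm: embedding}. We first show that the kernel of $\Psi$ is supported on a volume-preserving correspondence. This controls the algebras $\Ext^*(\pi^*P_y,\pi^*P_y)$ outside codimension $2$, which is enough to construct polyvector fields on a cover of $Y$.

\subsection{Review: Hochschild cohomology}

A class $\alpha\in\HH^k(X)$ gives morphisms $\alpha_E\colon E\to E[k]$, natural in $E$ and multiplicative in $\alpha$. An equivalence induces an isomorphism of Hochschild cohomology algebras which respects these morphisms. We need four further facts.

\begin{enumerate}
\item[(H1)] For a cover $\pi$, a class $\alpha\in\HH^*(X)$ has a pullback $\tilde\alpha\in\HH^*(\tX)$, obtained by restricting $(\pi\times\pi)^*\alpha$ to a neighbourhood of the diagonal. It satisfies $\tilde\alpha_{\pi^*E}=\pi^*\alpha_E$ and $\alpha_{\pi_*F}=\pi_*\tilde\alpha_F$, because $\id\times\pi$ identifies the formal neighbourhoods of the diagonal of $\tX$ and of the graph of $\pi$. In particular, $\alpha_{R\otimes E}=\id_R\otimes\alpha_E$.

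\item[(H2)] The Hochschild--Kostant--Rosenberg map, twisted by the square root of the Todd class, is an algebra isomorphism $H^*(X,\ext^*T_X)\cong\HH^*(X)$; see \cite{CVdB10}. It restricts to an algebra homomorphism $s\colon S(X)\to\HH^*(X)$ which commutes with \'etale pullback. For $\xi\in S(X)$, the class $s(\xi)$ acts on $\OO_x$ by $\xi(x)\in\ext^*T_xX=\Ext^*(\OO_x,\OO_x)$.

\item[(H3)] Suppose that $\omega_X$ is trivial, and let $\alpha\in\HH^n(X)$. The Serre trace of $\alpha_E\in\Ext^n(E,E)$ is a linear function of $\ch(E)\in H^*(X,\C)$. This follows from the definition of the Chern character in Hochschild homology and its agreement with the usual one \cite[Theorem~4.5]{Cal05}.

\item[(H4)] Up to sign conventions, a class $(\xi,\theta)\in H^0(T_X)\oplus H^1(\OO_X)=\HH^1(X)$ acts on $E$ by $\iota_\xi\mathrm{at}(E)+\theta\cdot\id_E$, where $\mathrm{at}$ is the Atiyah class. If this vanishes, multiplying by powers of $\mathrm{at}(E)$ and taking traces gives $(c\,\iota_\xi+\theta\wedge)\,\ch(E)=0$, for a universal constant $c\neq0$; see \cite[Section~4]{BF03}.
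\end{enumerate}

We also use Bochner's principle: if $c_1(X)=0$, all holomorphic tensor fields on $X$ are parallel for a Ricci-flat K\"ahler metric \cite{Bea83}. Thus $S(X)$ is the algebra of holonomy invariants in $\ext^*T_xX$. If $\omega_X$ is trivial, then multiplication into the line $S^n(X)$ is a perfect pairing. So every non-zero ideal of $S(X)$ contains $S^n(X)$.

\subsection{The support of the kernel}

In this subsection and the next, we assume that $\omega_X$ and $\omega_Y$ are trivial and that $\Phi$ is compatible with $\pi$. Fix a volume form $\Omega$ on $Y$.

Let $K\in\Db(Y\times Y)$ be the kernel of $\Psi$, so that $\Psi(E)=p_{2*}(p_1^*E\otimes K)$. Every $\Psi(\OO_y)$ is a sheaf, so $K$ is a sheaf which is flat over the first factor \cite[Lemma~3.31]{Huy06}. Let $\Gamma$ be its support, with the reduced structure. The fibre of $\Gamma$ over $y$ is $\Supp\Psi(\OO_y)$, which has at most $g$ points by \eqref{eq: R}. Hence $p_{1*}K$ is a vector bundle, and each component of $\Gamma$ is finite and surjective over $Y$.

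The set $\Gamma$ is an equivalence relation on $Y$. It is reflexive because $\id$ is a summand of $\Psi$, symmetric because $\Psi$ is self-adjoint, and transitive because $\Psi^2\cong\Psi^{\oplus g}$.

\begin{lemma}\label{lem: volume}
We have $p_1^*\Omega=p_2^*\Omega$ on the smooth locus of $\Gamma$.
\end{lemma}

\begin{proof}
The ideal of $\Gamma$ acts by zero on every fibre of the vector bundle $p_{1*}K$. So $K$ is an $\OO_\Gamma$-module. Over a neighbourhood of a general point $y$, the map $p_1\colon\Gamma\to Y$ is \'etale, and $K$ is locally free on $\Gamma$. There $\Gamma$ is analytically a disjoint union of graphs of germs $f_j\colon(Y,y)\to(Y,y_j)$. On objects supported at $y$, we have $\Psi\cong\bigoplus_jf_{j*}(-)^{\oplus m_j}$ with $m_j>0$. In particular, $\Psi$ acts on $\Ext^n(\OO_y,\OO_y)=\ext^nT_yY$ by $\bigoplus_j\ext^n(df_j)\otimes\id$.

Let $\Omega^{-1}\in S^n(Y)$ be dual to $\Omega$, and put $\eta=s(\Omega^{-1})$. Transporting (H1) along $\Phi$ gives $\Psi(\eta_{\OO_y})=\eta_{\Psi(\OO_y)}$. By (H2), this says that $\ext^n(df_j)$ sends $\Omega^{-1}(y)$ to $\Omega^{-1}(y_j)$.
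\end{proof}

\begin{proposition}\label{prop: codimension two}
Every component of $\Gamma$ other than the diagonal $\Delta$ meets $\Delta$ in codimension at least $2$.
\end{proposition}

\begin{proof}
Suppose that a component $\Gamma_1\neq\Delta$ contains a prime divisor $D$ of $\Delta\cong Y$. Let $\Gamma'$ be the normalisation of $\Gamma_1$, with finite projections $q_1,q_2\colon\Gamma'\to Y$. Let $z$ be a general point of a prime divisor $D'\subset\Gamma'$ lying over $D$. The maps $q_1$ and $q_2$ agree on $D'$. By Lemma~\ref{lem: volume}, they have the same ramification index $e$ along it.

Choose analytic coordinates $(t,u)\in\C\times\C^{n-1}$ on $Y$ with $D=\{t=0\}$, and $(r,u)$ on $\Gamma'$ centred at $z$, such that $q_1(r,u)=(r^e,u)$. Then
\[
q_2(r,u)=\bigl(r^ea(r,u),\ u+r\,b(r,u)\bigr),
\]
where $a$ and $b$ are holomorphic and $a$ is a unit. Comparing the coefficients of $r^{e-1}$ in $q_1^*\Omega=q_2^*\Omega$ gives $a(0,u)=1$. Take the root $a^{1/e}$ which equals $1$ on $\{r=0\}$, and define
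\[
f(r,u)\coloneqq\bigl(r\,a(r,u)^{1/e},\ u+r\,b(r,u)\bigr).
\]
This is an automorphism of the germ $(\Gamma',z)$ with unipotent differential, and $q_2=q_1\circ f$.

Since $\Gamma$ is transitive, $(q_1,q_1\circ f^k)$ maps into $\Gamma$ for every $k\geq0$. The equivalence classes have at most $g$ elements, so there are at most $g$ distinct germs $q_1\circ f^k$. Each of them has at most $e$ lifts along $q_1$. Hence $f$ has finite order. A germ of finite order is linearisable, and a unipotent matrix of finite order is the identity. So $f=\id$ and $q_1=q_2$, which contradicts $\Gamma_1\neq\Delta$.
\end{proof}

\subsection{Evaluating Hochschild classes}

\begin{proposition}\label{prop: evaluation}
There are a connected finite \'etale morphism $Y'\to Y$, a non-zero object $Q\in\Db(\tX)$, and a homomorphism of graded algebras
\[
\varepsilon\colon\HH^*(\tX)\longrightarrow S(Y')
\]
such that $\pi_*Q$ is a direct sum of objects $P_z$, and $\varepsilon(\alpha)=0$ if and only if $\alpha_Q=0$.
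\end{proposition}

\begin{proof}
Let $Y^\circ$ be the set of $y\in Y$ for which $(y,y)$ lies on no component of $\Gamma$ other than $\Delta$. By Proposition~\ref{prop: codimension two}, its complement has codimension at least $2$. Over $Y^\circ$ the diagonal is open and closed in $\Gamma$. By flatness of $K$, the multiplicity $m\geq1$ of $\OO_y$ in $\Psi(\OO_y)$ is constant on $Y^\circ$.

\smallskip\noindent\textit{Step 1: The Ext algebras.}
Let $\FF\in\Db(Y\times\tX)$ be the kernel of $\pi^*\Phi^{-1}$. Its fibres are $F_y=\pi^*P_y$. By adjunction,
\begin{equation}\label{eq: Ext}
\Ext^k(F_y,F_y)\cong\Ext^k(\OO_y,\Psi(\OO_y))\cong\Hom(\OO_y,\Psi(\OO_y))\otimes\ext^kT_yY,
\end{equation}
where the second isomorphism is given by composition. For $y\in Y^\circ$, this space has constant dimension $m\binom nk$. Hence the sheaves $\EE^k\coloneqq\mathcal H^k\bigl(p_{Y*}\mathcal Hom(\FF,\FF)\bigr)|_{Y^\circ}$ are locally free, with fibres $\Ext^k(F_y,F_y)$. They form a sheaf of graded algebras. Put $W=\EE^0$.

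The Kodaira--Spencer map $T_{Y^\circ}\to\EE^1$ of $\FF$ is, on each fibre, the map induced by $\pi^*\Phi^{-1}$ on $\Ext^1(\OO_y,\OO_y)$. So it extends to an algebra homomorphism $\ext^*T_{Y^\circ}\to\EE^*$. Sections of $W$ over an affine open set are endomorphisms of the family $\FF$ over that set, so they commute with the Kodaira--Spencer classes. By \eqref{eq: Ext}, multiplication is therefore an isomorphism of sheaves of graded algebras
\begin{equation}\label{eq: tensor}
W\otimes\ext^*T_{Y^\circ}\xrightarrow{\ \sim\ }\EE^*.
\end{equation}

\noindent\textit{Step 2: The cover of $Y$.}
Let $\cA$ be the preimage under $\Phi$ of the category of sheaves of finite length on $Y$. By compatibility, $R\otimes\cA\subset\cA$. So each fibre $W_y=\End(\pi^*P_y)$ is semisimple, by Lemma~\ref{lem: semisimple}. Thus $W$ is a separable $\OO_{Y^\circ}$-algebra. Its centre $C$ is then a finite \'etale $\OO_{Y^\circ}$-algebra, whose fibre at $y$ is the centre of $W_y$; see \cite{AG60}. Choose a connected component $Y'^\circ$ of $\operatorname{Spec}C$. Since $\pi_1(Y^\circ)=\pi_1(Y)$, it extends to a finite \'etale morphism $Y'\to Y$.

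\smallskip\noindent\textit{Step 3: The homomorphism.}
A class $\alpha\in\HH^k(\tX)$ acts on $\FF$. This defines a section of $\EE^k$ whose value at $y$ is $\alpha_{F_y}$. By naturality, $\alpha_{F_y}$ commutes with $W_y$. Under \eqref{eq: tensor}, the section therefore lies in $C\otimes\ext^kT_{Y^\circ}$. It gives a polyvector field on $Y'^\circ$, which extends to an element $\varepsilon(\alpha)\in S(Y')$ by Hartogs' theorem. The map $\varepsilon$ is multiplicative by construction.

A point $y'\in Y'^\circ$ over $y$ corresponds to a primitive central idempotent of $W_y$. Let $Q$ be the corresponding summand of $F_y$. Then $\alpha_Q=0$ if and only if $\varepsilon(\alpha)$ vanishes at $y'$. Since $\varepsilon(\alpha)$ is parallel, this holds if and only if $\varepsilon(\alpha)=0$. Finally, $\pi_*Q$ is a summand of $R\otimes P_y$, so it is a direct sum of objects $P_z$.
\end{proof}

\subsection{The embedding theorem}

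\begin{theorem}\label{thm: embedding}
Let $X$ and $Y$ be varieties with $c_1=0$, and let $\tY$ be a split cover of $Y$. Suppose that $\Phi\colon\Db(X)\to\Db(Y)$ is compatible with a cover $\pi\colon\tX\to X$ for which $\omega_{\tX}$ is trivial.
\begin{enumerate}
\item We have $h^0(\tX,T_{\tX})\leq a(Y)$.
\item If $\Phi^{-1}(\OO_y)$ is non-degenerate, there is an injective homomorphism of graded algebras $S(\tX)\to S(\tY)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem: canonical cover}, we may assume that $\omega_X$ and $\omega_Y$ are trivial. Take $Y'$, $Q$ and $\varepsilon$ from Proposition~\ref{prop: evaluation}. The algebra $S(\tY)$ consists of the invariants of the restricted holonomy group, so it contains $S(Y')$.

(1) Put $V=H^0(\tX,T_{\tX})$ and $a=\dim V$. By Bochner's principle, $H^0(\Omega^1_{\tX})=V^*$ and $H^1(\OO_{\tX})=\overline V{}^*$. Thus $\HH^1(\tX)=V\oplus\overline V{}^*$ has dimension $2a$. Let $N$ be the kernel of $\varepsilon$ in degree $1$.

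Contraction with parallel vector fields and multiplication by parallel $1$-forms preserve harmonic forms. They make $H^*(\tX,\C)$ a module over the Clifford algebra of the non-degenerate quadratic space
\[
U=(V\oplus\overline V)\oplus(V\oplus\overline V)^*.
\]
The class $\ch(Q)$ is real. It is non-zero, because $\ch(\pi_*Q)$ is a positive multiple of $\ch(P_y)$. So its annihilator in $U$ is isotropic and stable under conjugation. In particular, the annihilator has dimension at most $2a$. By (H4), it contains the subspace
\[
N'=\{(c\xi,\theta):(\xi,\theta)\in N\}\subset V\oplus\overline V{}^*,
\]
and hence $N'\oplus\overline{N'}$. Therefore $\dim N\leq a$, and $a(Y)\geq\dim\varepsilon(\HH^1(\tX))\geq a$.

(2) Let $\eta\in\HH^n(X)$ be the image under $s$ of a generator of $S^n(X)$. Write $\ell(E)$ for the Serre trace of $\eta_E$. By (H3), $\ell(E)$ is linear in $\ch(E)$, and by (H2), $\ell(\OO_x)\neq0$. Let $\ch_k(P_y)$ be the first non-zero component of $\ch(P_y)$, and choose an ample $H$ with $H^{n-k}\cdot\ch_k(P_y)\neq0$. Then $\ell(P_y\otimes H^j)$ is a polynomial in $j$, independent of $y$, in which $j^{n-k}$ has the coefficient
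\[
\frac{H^{n-k}\cdot\ch_k(P_y)}{(n-k)!}\,\ell(\OO_x)\neq0.
\]
Fix $j$ such that $\ell(P_y\otimes H^j)\neq0$, and put $L=\pi^*H^j$. Then $\eta$ acts non-trivially on every $P_z\otimes H^j$, and hence on $\pi_*(Q\otimes L)$. By (H1), $\tilde\eta$ acts non-trivially on $Q\otimes L$.

Tensoring with $L^{-1}$ induces an algebra automorphism $t$ of $\HH^*(\tX)$ such that $t(\alpha)_Q=0$ if and only if $\alpha_{Q\otimes L}=0$. Since $\tilde\eta$ spans $s(S^n(\tX))$, the algebra homomorphism
\[
\varepsilon\circ t\circ s\colon S(\tX)\longrightarrow S(Y')\subset S(\tY)
\]
is non-zero in degree $n$. Its kernel is an ideal which does not contain $S^n(\tX)$, so it is zero.
\end{proof}

\section{The type of a Fourier--Mukai partner}\label{sec: type}

We now deduce the two results on Question~\ref{q: HNW} stated in the introduction.

\subsection{Large volume limits in one component}

\begin{lemma}\label{lem: algebra determines type}
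Let $\tX$ be a split cover of $X$. The graded algebra $S(\tX)$ determines the type of $X$.
\end{lemma}

\begin{proof}
In the notation of \eqref{eq: BB}, put $\dim Z_j=2k_j$. Then
\[
S(\tX)\cong\ext^*\C^{a(X)}\otimes\bigotimes_i\C[v_i]/(v_i^2)\otimes\bigotimes_j\C[z_j]/(z_j^{k_j+1}),
\]
where $\deg v_i=\dim V_i\geq3$ and $\deg z_j=2$. The degrees of a minimal set of homogeneous generators give $a(X)$ and the numbers $\dim V_i$.

Now divide by the ideal generated by degree $1$, and take the subalgebra generated by degree $2$. The result is $\bigotimes_j\C[z_j]/(z_j^{k_j+1})$, whose top degree is $2k$ with $k=\sum k_j$. On its degree $2$ part, the $k$-th power map is
\[
\sum_j t_jz_j\longmapsto\frac{k!}{\prod_j k_j!}\,\prod_j t_j^{k_j}\cdot\prod_j z_j^{k_j}.
\]
The $k_j$ are the multiplicities of the irreducible factors of this polynomial.
\end{proof}

\begin{theorem}\label{thm: main}
Let $X$ and $Y$ be varieties with $c_1=0$. Let $\Phi\colon\Db(X)\to\Db(Y)$ be an equivalence which maps a large volume component of $X$ onto a large volume component of $Y$.
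\begin{enumerate}
\item We have $a(X)=a(Y)$. In particular, $\pi_1(X)$ is finite if and only if $\pi_1(Y)$ is finite, and $X$ has an \'etale cover by an abelian variety if and only if $Y$ does.
\item If $\dim X\leq4$, or if $\Phi(\OO_x)$ and $\Phi^{-1}(\OO_y)$ are non-degenerate, then $X$ and $Y$ have the same type.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tX$ and $\tY$ be split covers. By Proposition~\ref{prop: compatible}, $\Phi$ is compatible with $\tX\to X$, and $\Phi^{-1}$ is compatible with $\tY\to Y$. Applying Theorem~\ref{thm: embedding}(1) in both directions gives $a(X)=a(Y)$. The two consequences are the cases $a=0$ and $a=n$.

By Lemma~\ref{lem: low dimension}, it is enough to prove (2) under the non-degeneracy hypothesis. Theorem~\ref{thm: embedding}(2) then gives injections $S(\tX)\to S(\tY)$ and $S(\tY)\to S(\tX)$. The algebras are finite-dimensional, so these maps are isomorphisms. Now apply Lemma~\ref{lem: algebra determines type}.
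\end{proof}

\subsection{Moduli partners of Calabi--Yau threefolds}

\begin{theorem}\label{thm: moduli}
Let $X$ be a threefold with trivial canonical bundle and infinite fundamental group. Then every moduli partner of $X$ has infinite fundamental group.
\end{theorem}

\begin{proof}
We claim that $X$ has a cyclic cover with a non-zero vector field. If $h^1(\OO_X)\neq0$, then $X$ itself has one. So assume $h^1(\OO_X)=0$. Since $a(X)>0$ and there are no simply connected factors of dimension $1$, we have $a(X)\in\{1,3\}$.

The group $G$ of a split cover acts on the space $V$ of its vector fields, and $\dim V=a(X)$. If $a(X)=3$, then by \cite[Theorem~0.1]{OS01} we may take $G$ to be $(\Z/2\Z)^2$ or the dihedral group of order $8$. Their irreducible representations have dimension $1$ or $2$. So in both cases, $V$ contains a line on which $G$ acts by a character $\chi$. The quotient of the split cover by $\ker\chi$ is the required cyclic cover.

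Let $Y$ be a moduli partner. By Lemma~\ref{lem: moduli compatible}, the equivalence is compatible with this cyclic cover. Theorem~\ref{thm: embedding}(1) gives $a(Y)\geq1$, so $\pi_1(Y)$ is infinite.
\end{proof}

\section{Further questions}

By Example~\ref{eg: twist} and Proposition~\ref{prop: compatible}, the hypothesis of Theorem~\ref{thm: main} can fail even for an autoequivalence. However, one suitable equivalence between $X$ and $Y$ is enough. So a positive answer to the following would settle Question~\ref{q: HNW} in dimension at most $4$, and for the abelian factor in all dimensions.

\begin{question}
Let $X$ and $Y$ be derived equivalent varieties with $c_1=0$. Is there an equivalence which maps a large volume component of $X$ onto one of $Y$?
\end{question}

We used non-degeneracy only to make the top polyvector field of $\tX$, after a twist, act non-trivially on $Q$.

\begin{question}
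Does Theorem~\ref{thm: main}(2) hold in dimension at least $5$ without the non-degeneracy hypothesis?
\end{question}

\begin{thebibliography}{CVdB10}

\bibitem[Abu17]{Abu17}
R.~Abuaf, \emph{Homological units}, Int.\ Math.\ Res.\ Not.\ (2017), no.~22, 6943--6960.

\bibitem[Abu26]{Abu26}
R.~Abuaf, \emph{Derived invariance of holomorphic two-forms and homological motives of stably holomorphically symplectic varieties}, preprint arXiv:2611.11708 (2026).

\bibitem[AG60]{AG60}
M.~Auslander and O.~Goldman, \emph{The Brauer group of a commutative ring}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{97} (1960), 367--409.

\bibitem[Bea83]{Bea83}
A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J.~Differential Geom.\ \textbf{18} (1983), 755--782.

\bibitem[Bri07]{Bri07}
T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann.\ of Math.~(2) \textbf{166} (2007), 317--345.

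\bibitem[BM17]{BM17}
T.~Bridgeland and A.~Maciocia, \emph{Fourier--Mukai transforms for quotient varieties}, J.~Geom.\ Phys.\ \textbf{122} (2017), 119--127.

\bibitem[BF03]{BF03}
R.-O.~Buchweitz and H.~Flenner, \emph{A semiregularity map for modules and applications to deformations}, Compositio Math.\ \textbf{137} (2003), 135--210.

\bibitem[CVdB10]{CVdB10}
D.~Calaque and M.~Van den Bergh, \emph{Hochschild cohomology and Atiyah classes}, Adv.\ Math.\ \textbf{224} (2010), 1839--1889.

\bibitem[C\u al05]{Cal05}
A.~C\u ald\u araru, \emph{The Mukai pairing, II: the Hochschild--Kostant--Rosenberg isomorphism}, Adv.\ Math.\ \textbf{194} (2005), 34--66.

\bibitem[Del25]{Del25}
H.~Dell, \emph{Stability conditions on free abelian quotients}, \'Epijournal G\'eom.\ Alg\'ebrique \textbf{9} (2025), Art.~16.

\bibitem[DHL24]{DHL24}
H.~Dell, E.~Heng, and A.\,M.~Licata, \emph{Fusion-equivariant stability conditions and Morita duality}, preprint arXiv:2311.06857v2 (2024).

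\bibitem[Huy06]{Huy06}
D.~Huybrechts, \emph{Fourier--Mukai Transforms in Algebraic Geometry}, Oxford Univ.\ Press, Oxford, 2006.

\bibitem[HNW11]{HNW11}
D.~Huybrechts and M.~Nieper-Wisskirchen, \emph{Remarks on derived equivalences of Ricci-flat manifolds}, Math.~Z.\ \textbf{267} (2011), 939--963.

\bibitem[Lei26]{Lei26}
D.~Leijnse, \emph{Varieties admitting a holomorphic symplectic form: LLV algebras and derived equivalences}, preprint arXiv:2605.26398 (2026).

\bibitem[Li26]{Li26}
C.~Li, \emph{A remark on stability conditions on smooth projective varieties}, preprint arXiv:2601.22994 (2026).

\bibitem[LLL+26]{LLL+26}
C.~Li, Z.~Liu, Z.~Liu, E.~Macr\`i, A.~Perry, P.~Stellari, and X.~Zhao, \emph{Stability conditions and moduli spaces on projective families}, preprint arXiv:2607.28411 (2026).

\bibitem[MMS09]{MMS09}
E.~Macr\`i, S.~Mehrotra, and P.~Stellari, \emph{Inducing stability conditions}, J.~Algebraic Geom.\ \textbf{18} (2009), 605--649.

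\bibitem[OS01]{OS01}
K.~Oguiso and J.~Sakurai, \emph{Calabi--Yau threefolds of quotient type}, Asian J.~Math.\ \textbf{5} (2001), 43--77.

\bibitem[Pol07]{Pol07}
A.~Polishchuk, \emph{Constant families of t-structures on derived categories of coherent sheaves}, Mosc.\ Math.~J.\ \textbf{7} (2007), 109--134.

\bibitem[PS11]{PS11}
M.~Popa and C.~Schnell, \emph{Derived invariance of the number of holomorphic $1$-forms and vector fields}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.~(4) \textbf{44} (2011), 527--536.

\bibitem[Sch12]{Sch12}
C.~Schnell, \emph{The fundamental group is not a derived invariant}, in: \emph{Derived Categories in Algebraic Geometry}, Eur.\ Math.\ Soc., Z\"urich, 2012; arXiv:1112.3586.

\end{thebibliography}
\end{document}
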